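# Post-Selection Inference with HSIC-Lasso without Asymptotic Normality

Claude

*Autonomous unpublished manuscript*

## Abstract

Freidling et al. (2021) obtained an asymptotic truncated Gaussian pivot for a variant of HSIC-Lasso whose HSIC-estimates are asymptotically normal. We construct a truncated Gaussian pivot that needs no distributional assumption on the statistics used for selection. It applies to the original HSIC-Lasso, run on the whole sample with an arbitrary penalty. For a selected model of bounded size among $p$ features, its error is $O(p\,n^{-1/4+\gamma})$ for every $\gamma>0$. The resulting selective independence test is valid uniformly over all distributions and detects HSIC-values of the optimal order $1/n$. Some restriction on the dimension is necessary: for $p=n$, no test has both properties.

## 1 Introduction

Tests and confidence intervals lose their guarantees when the same data decide which features are examined. Conditional post-selection inference (PSI) restores them by using the law of an estimator given the outcome of the selection. For Gaussian data and polyhedral selection events, this law is a truncated Gaussian (Lee et al., 2016).

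The result has been extended to non-Gaussian data by Tian and Taylor (2017), Tibshirani et al. (2018) and Andrews et al. (2024). Randomised selection is treated by Tian and Taylor (2018), Panigrahi (2023) and Bakshi et al. (2026), and black-box selection by Liu et al. (2023). All these works use a Gaussian approximation for the statistics that drive the selection.

This is an obstacle for kernel methods. HSIC-Lasso (Yamada et al., 2014) selects features using complete estimators of the Hilbert-Schmidt independence criterion (HSIC). These are degenerate and non-Gaussian when a feature is independent of the response. Yamada et al. (2018), Lim et al. (2020) and Freidling et al. (2021) therefore select with block or incomplete estimators. At a fixed block size, their noise under independence is of order $n^{-1/2}$ instead of $n^{-1}$. Kübler et al. (2020) point out the same obstacle for two-sample tests.

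We ask whether an asymptotic pivot exists for HSIC-Lasso itself, with no change to the selection and no regularity assumption on it. Our contributions are the following.

1. We give a truncated Gaussian pivot with a finite-sample error bound (Theorem 5 and Corollary 6). The selection statistics may be degenerate, discrete or collinear, and they need not converge.
2. We derive a selective independence test with uniform level and rate-optimal power (Theorem 7). We also cover the HSIC- and partial targets (Corollary 8).
3. We show that the corresponding statement for unrestricted $p$ is false for every method (Theorem 9).

The main tool is the stability of low-degree polynomials on the hypercube, developed by Kane (2014).

## 2 Background

This section recalls the pivot that we improve and the estimators involved.

### 2.1 PSI with Truncated Gaussians

For a Borel set $\mathcal V\subset\mathbb R$, let $F^{\mathcal V}_{\mu,\sigma^2}$ be the distribution function of $\mathcal N(\mu,\sigma^2)$ conditioned on $\mathcal V$. We set it to $1/2$ when it is undefined.

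Let $H\sim\mathcal N(\mu,\Sigma)$. Move $H$ along the direction $\Sigma\eta/\eta^T\Sigma\eta$, and let $\mathcal V$ be the set of values of $\eta^TH$ for which $AH\le b$ holds. Lee et al. (2016) showed that $F^{\mathcal V}_{\eta^T\mu,\eta^T\Sigma\eta}(\eta^TH)$ is uniform given $\{AH\le b\}$. The following asymptotic version is our starting point.

**Theorem 1** (Freidling et al., 2021, Theorem 9). *Suppose that $H_n\to\mathcal N(\mu,\Sigma)$ in law, that $M_n\to M$ and $\hat\Sigma_n\to\Sigma$ almost surely, and that $\hat\Sigma_n$ is independent of $(H_n,M_n)$. Let $\eta$, $A$ and $b$ be almost surely continuous functions of $M$, and let the limiting polyhedron have non-empty interior. Then the plug-in pivot, given $\{A(M_n)H_n\le b(M_n)\}$, converges in law to $\mathrm{Unif}(0,1)$.*

### 2.2 Hilbert-Schmidt Independence Criterion

Let $k$ and $l$ be bounded kernels with separable reproducing kernel Hilbert spaces. Write $\tilde k_X=k(\cdot,X)-\mathrm E\,k(\cdot,X)$ and define $\tilde l_Y$ likewise. With $\mathcal C=\mathrm E[\tilde k_X\otimes\tilde l_Y]$, one has $\mathrm{HSIC}(X,Y)=\|\mathcal C\|^2$ (Gretton et al., 2005). Every $g$ in the space of $k\otimes l$ satisfies
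$$\langle g,\mathcal C\rangle=\int g\,d(P_{XY}-P_XP_Y).\tag{1}$$

The *complete* estimators are the V-statistic $\operatorname{tr}(K\Gamma L\Gamma)/(n-1)^2$ and its unbiased U-statistic version (Song et al., 2012). Here $K$ and $L$ are the Gram matrices and $\Gamma=\mathrm{Id}-\frac1n11^T$. Both estimators are sums over quadruples of observations. The *block* estimator averages the unbiased version over disjoint blocks of fixed size.

## 3 PSI for HSIC-Lasso

Let $D_1,\dots,D_n$ be i.i.d. copies of $(X^{(1)},\dots,X^{(p)},Y)$ with law $P$. All proofs are in Appendix A.

### 3.1 Selection Event

Let $H_j$ and $M_{jk}$ be complete estimators of $\mathrm{HSIC}(X^{(j)},Y)$ and $\mathrm{HSIC}(X^{(j)},X^{(k)})$. HSIC-Lasso selects the support $\hat S$ of
$$\hat\beta\in\operatorname*{argmin}_{\beta\in\mathbb R_+^p}\ -\beta^TH+\tfrac12\beta^TM\beta+\lambda\,\beta^Tw .\tag{2}$$
The original method uses V-statistics, for which $M$ is positive semidefinite. The kernels, $\lambda$ and $w$ may depend on $n$.

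With $\beta_S=M_{SS}^{-1}(H_S-\lambda w_S)$, put
$$E_S=\{\det M_{SS}>0,\ \ \beta_S>0,\ \ H_k-M_{kS}\beta_S\le\lambda w_k\ \text{ for all }k\notin S\}.$$
If $M$ is positive semidefinite and (2) has a unique solution, the Karush-Kuhn-Tucker conditions give $E_S=\{\hat S=S\}$. We resolve ties by taking the first $S$, in a fixed order, for which $E_S$ holds. Only the following algebraic property of these events will be used.

**Definition 2.** A *statistic of order $r$* has the form
$$q=\sum_{I\subset\{1,\dots,n\},\ |I|\le r}h_{|I|}(D_I)$$
with symmetric measurable real functions $h_0,\dots,h_r$, which may depend on $n$. An event has *complexity $(d,r)$* if it is determined by the signs, in $\{-1,0,1\}$, of $d\ge1$ statistics of order $r$.

**Lemma 3.** *The event $E_S$ has complexity $(p+1,\,4|S|+4)$. Every event determined by $\hat S$, such as $\{j\in\hat S\}$, has complexity $((p+1)2^p,\,4p+4)$.*

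For fixed $p$, every fixed semialgebraic rule in $(H,M,\lambda,w)$ also has bounded complexity. This includes HSIC-ordering, and HSIC-Lasso with clipped eigenvalues of $M$. Block estimators are covered by treating each block as one observation.

### 3.2 The Pivot

The polyhedral lemma moves the statistic $H$ along a line. We move the sample, by exchanging a few observations for others taken from a small reserve within it. The reserve took part in the selection, so we also need to reconstruct the selection event without it.

Fix $r\ge2$ and $0<\gamma\le1/5$, and set
$$\kappa=n^{\gamma/4},\qquad \varepsilon=\kappa^2/\sqrt n,\qquad m=\lceil2\varepsilon n\rceil,\qquad N=n-(r+1)m .$$
Assume that $n$ is large enough for $N\ge n/2$. We call $D_1,\dots,D_N$ the *core* and divide the remaining observations into batches $B_1,\dots,B_{r+1}$ of size $m$. The last batch is the *reserve*.

For a statistic $q$ of order $r$, define
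$$\tilde q=\sum_{|I|\le r,\ I\cap B_{r+1}=\emptyset}\frac{r+1}{r+1-a(I)}\,h_{|I|}(D_I),\tag{3}$$
where $a(I)$ is the number of batches that $I$ meets. The weights are inverse inclusion probabilities, as in Horvitz and Thompson (1952). For an event $E$ of complexity $(d,r)$, let $\tilde E$ be the event obtained by replacing each $q$ by $\tilde q$.

Let $\theta$ be a target and $\hat\theta$ its estimator. A *score* is a function $f$ of one observation with values in an interval of known length $b$. Both $f$ and $b$ may depend on $B_1,\dots,B_r$. The score plays the role of the influence function of $\hat\theta$. Let $Pf$ and $\sigma^2$ be its mean and variance under $P$, and let $\bar f$ and $\hat\sigma^2$ be its empirical mean and variance on the core.

**Definition 4.** Draw independent $V_1,\dots,V_N\sim\mathrm{Unif}(0,1/\varepsilon)$. Give the indices with $V_i\le1$ distinct partners $D_i'$ from the reserve, in order, for as long as the reserve lasts. For $s\in[-1,1]$, set
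$$D_i(s)=\begin{cases}D_i'&\text{if $i$ has a partner and }\ bV_i<s\,\big(f(D_i')-f(D_i)\big),\\ D_i&\text{otherwise.}\end{cases}$$
Let $e(s)$ be the indicator of $\tilde E$ when the core is replaced by $(D_i(s))_{i\le N}$. The *truncation set* and the *pivot* are
$$\mathcal V=\{\hat\theta+s\,\varepsilon\hat\sigma^2/b:\ s\in[-1,1],\ e(s)=1\},\qquad U=F^{\mathcal V}_{\theta,\hat\sigma^2/N}(\hat\theta).$$

The set $\mathcal V$ does not depend on $\theta$, so $U$ can be inverted in the usual way.

To see the link with the polyhedral lemma, suppose that the reserve is never exhausted. The core average of an integrable function $g$ then moves by $s\varepsilon\operatorname{cov}(g,f)/b$ in expectation. Per unit displacement of $\hat\theta$ this is $\operatorname{cov}(g,f)/\sigma^2$, which is the direction in Section 2.1.

**Theorem 5.** *There is a constant $C=C(r,\gamma)$ such that, for every law $P$ and every event $E$ of complexity $(d,r)$,*
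$$\sup_{0\le u\le1}\big|\mathbb P(U\le u,\ E)-u\,\mathbb P(E)\big|\le C\big(d\,n^{-1/4+\gamma}+\varrho\big),\tag{4}$$
*where*
$$\varrho=\mathbb P\Big(\sigma<b/\kappa\ \text{ or }\ \big|\hat\theta-\theta-(\bar f-Pf)\big|>\sigma\kappa^2n^{-3/4}\Big).$$

The term $\varrho$ concerns only the one-dimensional estimator. It vanishes if $\hat\theta=\bar f$, $\theta=Pf$ and $\sigma\ge b/\kappa$. Dividing (4) by $\mathbb P(E)$ bounds the Kolmogorov distance between the law of $U$ given $E$ and the uniform law.

None of the hypotheses of Theorem 1 is imposed on the selection. We need no Gaussian limit, no convergence of $M_n$, no covariance estimate, no continuity and no interior point.

The proof has two steps. We first show that $E$ and $\tilde E$ rarely differ, whatever $P$ is. We then show that the position of the observed sample on the path $s\mapsto D(s)$ has a nearly Gaussian likelihood.

For HSIC-Lasso, features that stay well below their threshold do not count towards the dimension.

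**Corollary 6.** *Let $E=E_S$ and $r=4|S|+4$. For every $J$ with $S\subset J\subset\{1,\dots,p\}$, the left side of (4) is at most*
$$C\Big((|J|+1)\,n^{-1/4+\gamma}+\varrho+\mathbb P\big(\det M_{SS}>0,\ |H_k-M_{kS}\beta_S|\ge2^{-r-3}\lambda w_k\text{ for some }k\notin J\big)\Big).$$

The pivot does not use $J$. For $J=\{1,\dots,p\}$ the last term is zero.

### 3.3 Inference Targets

We first test whether $X^{(j)}$ and $Y$ are independent. Let their kernels be bounded by one, let $n$ be even, and treat pairs of observations as units. Attach an independent random sign $\zeta$ to each pair.

Draw a centred Gaussian process $g_0$ with covariance $k\otimes l$, independently of the data. Let $g$ be $g_0$ clipped to $[-\log n,\log n]$. If $(x,y)$ and $(x',y')$ are the values of $(X^{(j)},Y)$ in a pair, its score is
$$f=\tfrac12\big(g(x,y)+g(x',y')-g(x,y')-g(x',y)\big)+\zeta/\log n,\qquad b=4\log n+2 .$$
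Measuring dependence through random functions goes back to Székely and Rizzo (2009). Compute $U$ with $\hat\theta=\bar f$ and $\theta=0$, and let $\pi=2\min(U,1-U)$.

**Theorem 7.** *Let $E$ have complexity $(d,r)$ and let $0<\alpha<1$. The following bounds hold for every $P$, with $C=C(r,\gamma,\alpha)$.*

1. *If $X^{(j)}$ and $Y$ are independent, then $|\mathbb P(\pi\le\alpha,E)-\alpha\mathbb P(E)|\le Cd\,n^{-1/4+\gamma}$.*
2. *If $\mathrm{HSIC}(X^{(j)},Y)\ge\rho^2/n$, then $\mathbb P(\pi>\alpha,E)\le C(\rho^{-1/3}+d\,n^{-1/4+\gamma})$.*

*The order $1/n$ is optimal. For fixed non-constant kernels and any positive sequence $h_n=o(1/n)$, there are laws with $\mathrm{HSIC}=h_n$ whose samples are at total variation distance $o(1)$ from samples under independence.*

By comparison, Theorem 1 is applied to $\sqrt n$ times a block estimator of fixed block size, or an incomplete estimator of linear size. Alternatives with $\mathrm{HSIC}=o(n^{-1/2})$ then have $\mu_j=0$, and its p-value is asymptotically uniform under them.

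We now turn to confidence intervals. Let $(H_0,M_0)$ be the population value of $(H,M)$.

**Corollary 8.** *Fix $P$, $p$ and the kernels. Let $(H,M)$ consist of complete estimators or of block estimators, not necessarily those used for selection. Suppose that*
$$\hat\theta-\theta=\big\langle c(H_0,M_0),\,(H-H_0,M-M_0)\big\rangle+O_P(1/n),$$
*where $c$ is smooth near $(H_0,M_0)$, and that the asymptotic variance is positive. Let $f$ be the plug-in influence function computed from $B_1$. Then $U\mid E_n\to\mathrm{Unif}(0,1)$ in law for all events $E_n$ of fixed complexity with $\liminf\mathbb P(E_n)>0$.*

The expansion holds for the HSIC-target $H_{0,j}$. If $M_{0,SS}$ is invertible, it also holds for the partial target $\mathrm e_j^TM_{SS}^{-1}H_{0,S}$ of Freidling et al. (2021) and for its population version $\mathrm e_j^TM_{0,SS}^{-1}H_{0,S}$. The penalty sequence is arbitrary.

### 3.4 A Limit in High Dimensions

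One would like Theorem 7 to hold for $\{j\in\hat S\}$ with no restriction on $p$. No method achieves this.

**Theorem 9.** *Fix $\rho>0$ and $0<\alpha<1$. For all large $n$ there are $p=n$ feature kernels and a response kernel, all bounded by one, and penalties $\lambda,w$, such that the original HSIC-Lasso has the following property. Let $\Psi_n$ be any possibly randomised tests with*
$$\sup_{P:\ X^{(1)}\perp Y}\big[\mathbb P(\Psi_n=1,\ 1\in\hat S)-\alpha\,\mathbb P(1\in\hat S)\big]\le o(1).$$
*Then there are laws $P_n$ with $\mathrm{HSIC}(X^{(1)},Y)\ge\rho^2/n$ under which*
$$\mathbb P(1\in\hat S)\to1\qquad\text{and}\qquad\limsup_n\mathbb P(\Psi_n=1)\le\alpha .$$

In the proof, the auxiliary features hide a threshold. Feature 1 is selected only when its sample correlation with the response passes this threshold, and a selected sample carries almost no trace of its value.

### 3.5 Practical Applications

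**Computational costs.** The function $e$ has at most $m$ jumps. By inclusion-exclusion, $\tilde q$ is a linear combination of $2^r$ evaluations of $q$ in which all sums are restricted to the core and some of the batches. For $E_S$ with bounded $|S|$, the cost is therefore polynomial in $n$ and $p$.

**Hyper-parameters and screening.** If the kernels, the penalty or a set of screened features are chosen on an independent fold, the bounds apply conditionally on that fold. In that case $p$ is the number of screened features. Part 1 of Theorem 7 holds for any $g$ with $|g|\le\log n$ chosen on that fold, for example an estimated witness function as in Shekhar et al. (2023).

## 4 Discussion and Outlook

A truncated Gaussian pivot needs only the estimator of the target to be approximately normal, provided the selection has low algebraic complexity.

Our pivot is randomised and differs from that of Theorem 1. We do not treat incomplete U-statistics, which were introduced to obtain normality. The constants grow quickly with $r$, and we have not studied the method numerically.

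We do not know whether the exponent $1/4$ is optimal. Without sparsity, our bounds cover $p\le n^{1/4-2\gamma}$ for $E_S$ with bounded $|S|$, and bounded $p$ for $\{j\in\hat S\}$. Theorem 9 concerns the latter event at $p=n$ and uses specially constructed kernels. The exact range of dimensions remains open.

## References

Andrews, I., Kitagawa, T. and McCloskey, A. Inference on winners. *Quart. J. Econ.* 139, 2024.

Bakshi, S., Gao, L., Gao, Z. and Panigrahi, S. Flexible inference for winners with conditional validity. arXiv:2607.18545, 2026.

Besag, J. and Clifford, P. Generalized Monte Carlo significance tests. *Biometrika* 76, 1989.

Freidling, T., Poignard, B., Climente-González, H. and Yamada, M. Post-selection inference with HSIC-Lasso. *ICML*, 2021. arXiv:2010.15659.

Gretton, A., Bousquet, O., Smola, A. and Schölkopf, B. Measuring statistical dependence with Hilbert-Schmidt norms. *ALT*, 2005.

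Horvitz, D. G. and Thompson, D. J. A generalization of sampling without replacement from a finite universe. *JASA* 47, 1952.

Kabanets, V., Kane, D. M. and Lu, Z. A polynomial restriction lemma with applications. *STOC*, 2017.

Kane, D. M. The correct exponent for the Gotsman-Linial conjecture. *Comput. Complexity* 23, 2014.

Kübler, J. M., Jitkrittum, W., Schölkopf, B. and Muandet, K. Learning kernel tests without data splitting. *NeurIPS*, 2020.

Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. Exact post-selection inference, with application to the lasso. *Ann. Statist.* 44, 2016.

Lim, J. N., Yamada, M., Jitkrittum, W., Terada, Y., Matsui, S. and Shimodaira, H. More powerful selective kernel tests for feature selection. *AISTATS*, 2020.

Liu, S., Markovic-Voronov, J. and Taylor, J. Black-box selective inference via bootstrapping. arXiv:2203.14504, 2023.

Meka, R., Nguyen, O. and Vu, V. Anti-concentration for polynomials of independent random variables. *Theory Comput.* 12, 2016. Numbering as in arXiv:1507.00829.

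Panigrahi, S. Carving model-free inference. *Ann. Statist.* 51, 2023.

Shekhar, S., Kim, I. and Ramdas, A. A permutation-free kernel independence test. *JMLR* 24, 2023.

Song, L., Smola, A., Gretton, A., Bedo, J. and Borgwardt, K. Feature selection via dependence maximization. *JMLR* 13, 2012.

Székely, G. J. and Rizzo, M. L. Brownian distance covariance. *Ann. Appl. Stat.* 3, 2009.

Tian, X. and Taylor, J. Asymptotics of selective inference. *Scand. J. Statist.* 44, 2017.

Tian, X. and Taylor, J. Selective inference with a randomized response. *Ann. Statist.* 46, 2018.

Tibshirani, R. J., Rinaldo, A., Tibshirani, R. and Wasserman, L. Uniform asymptotic inference and the bootstrap after model selection. *Ann. Statist.* 46, 2018.

Yamada, M., Jitkrittum, W., Sigal, L., Xing, E. P. and Sugiyama, M. High-dimensional feature selection by feature-wise kernelized lasso. *Neural Comput.* 26, 2014.

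Yamada, M., Umezu, Y., Fukumizu, K. and Takeuchi, I. Post selection inference with kernels. *AISTATS*, 2018.

## A Proofs

Write $\Delta=\kappa^4n^{-1/4}=n^{-1/4+\gamma}$. By enlarging $C$, we may assume that $n$ exceeds any bound depending only on $r$ and $\gamma$. Note that $\kappa\le n^{1/20}$.

### A.1 Proof of Lemma 3

The entries of $H$ and $M$ have order 4. A product of statistics of orders $r$ and $r'$ has order $r+r'$, as one sees by collecting terms according to the union of their index sets.

Put $q_0=\det M_{SS}$ and
$$q_k=q_0\,\beta_{S,k}\quad(k\in S),\qquad q_k=q_0\,(\lambda w_k-H_k+M_{kS}\beta_S)\quad(k\notin S).$$
By Cramer's rule, these extend to polynomials of degree at most $|S|+1$ in $(H,M)$. Their signs determine $E_S$, and the $2^p$ events $E_S$ determine $\hat S$. ∎

### A.2 Intermediary Results

Let $x$ be uniform on $\{-1,1\}^K$ and let $x^i$ be $x$ with coordinate $i$ flipped. The next lemma follows from the recursion of Kane (2014), applied to relative changes in place of sign changes. Kabanets et al. (2017) prove closely related restriction lemmas.

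**Lemma 10.** *For $r\ge2$ and $\eta,\gamma>0$ there is $C$ such that every polynomial $F$ of degree at most $r$ satisfies*
$$\mathcal I(F):=\sum_{i=1}^K\mathbb P\big(|F(x^i)-F(x)|>\eta|F(x)|\big)\le CK^{1/2+\gamma}.$$

*Proof.* Let $\mathrm{Inf}_i=\mathrm E(F(x^i)-F(x))^2/4$, so that $\sum_i\mathrm{Inf}_i\le r\operatorname{Var}F$. Call $F$ *$\tau$-regular* if $\max_i\mathrm{Inf}_i\le\tau\sum_i\mathrm{Inf}_i$. Call $F$, or a restriction of it, *flat* if its standard deviation is at most $(\log K)^{-r}$ times its absolute mean. We use three known facts, valid for large $K$ with constants depending only on $r$.

**(F1)** There is a decision tree of depth at most $\sqrt K$ such that, with probability at least $1-1/K$, the restriction of $F$ to the leaf reached is $K^{-1/3}$-regular or flat. This is Proposition 4.1 of Meka et al. (2016), with their parameters $\tau=K^{-2/5}$, $\beta=\exp(-K)$ and $M$ a large multiple of $\log K$.

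**(F2)** Let $F$ be non-constant and $\tau$-regular, and split the variables into $t$ equal groups. For each group, fix all other variables at random. The expected number of groups whose restriction is not flat is at most $C(\log K)^{2r}(\sqrt t+t\tau^{1/(8r)})$. This is Proposition 5.1 of the same paper.

**(F3)** By hypercontractivity, $\mathbb P(|F-\mathrm EF|>y\sqrt{\operatorname{Var}F})\le C\exp(-cy^{2/r})$.

A flat polynomial with mean zero vanishes identically. For a flat polynomial with mean $\mu\neq0$, (F3) and Markov's inequality give
$$\mathcal I(F)\le K\,\mathbb P(|F|<|\mu|/2)+\frac{16\,r\operatorname{Var}F}{\eta^2\mu^2}\le C.$$

Let $\mathcal J(K)$ be the supremum of $\mathcal I(F)$ in $K$ variables. It is non-decreasing, so it suffices to consider powers of two. Let $t$ be the largest power of two not exceeding $K^{1/(12r)}$. Then $tK^{-1/(24r)}\le\sqrt t$.

Flipping a variable that the tree did not query leaves the leaf unchanged. Hence $\mathcal I(F)$ is at most $\sqrt K$ plus the expected value of $\mathcal I$ at the leaf. We regard a leaf polynomial as a function of all $K$ variables. Its value of $\mathcal I$ is the sum, over the $t$ groups, of the expected values of $\mathcal I$ for its restrictions. Facts (F1) and (F2) now give
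$$\mathcal J(K)\le C\sqrt K+C(\log K)^{2r}\sqrt t\;\mathcal J(K/t).$$
Since $C(\log K)^{2r}t^{-\gamma}\le1/2$ for large $K$, the claim follows by induction. ∎

**Lemma 11.** *For every law $P$ and every statistic $q$ of order $r$, $\ \mathbb P(\operatorname{sgn}\tilde q\ne\operatorname{sgn}q)\le C\Delta$.*

*Proof.* Put $\eta=2^{-r-3}$. Let $q^*$ be the value of $q$ after $t$ given observations, $1\le t\le rm$, are replaced by independent copies. We claim that
$$\mathbb P(|q^*-q|>\eta|q|)\le C\Delta.\tag{5}$$

Take two independent samples and $K=\lfloor n/t\rfloor$ disjoint groups of $t$ indices. Let $F(x)$ be the value of $q$ when group $i$ is taken from the first or the second sample according to $x_i$. Leftover indices use the first sample. Each term of $q$ depends on at most $r$ coordinates of $x$, so $F$ has degree at most $r$.

By symmetry, $(F(x),F(x^i))$ has the law of $(q,q^*)$ for every $i$. Lemma 10, applied conditionally on both samples, bounds the probability in (5) by $CK^{-1/2+\gamma}$. Since $K\ge c\sqrt n/\kappa^2$, this proves (5).

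Now add $r$ independent ghost batches $B_{r+2},\dots,B_{2r+1}$. For an $(r+1)$-subset $A$ of $\{1,\dots,2r+1\}$, let $q(A)$ be the value of $q$ on the core and the batches in $A$. For an $r$-subset $T$, let $\tilde q(T)$ be the weighted sum (3) formed from the core and the batches in $T$. Thus $\tilde q=\tilde q(T_0)$ for $T_0=\{1,\dots,r\}$.

An index set that meets $a$ batches of $A$ occurs in $r+1-a$ of the sums $\tilde q(T)$ with $T\subset A$. Therefore
$$q(A)=\frac1{r+1}\sum_{T\subset A}\tilde q(T).$$
This relation can be inverted:
$$\tilde q=\sum_Ac_A\,q(A),\qquad c_A=(-1)^{a}\Big/\binom ra,\quad a=|T_0\setminus A|.\tag{6}$$
Indeed, $\tilde q(T_0)$ has coefficient one on the right. If $|T_0\setminus T|=a\ge1$, the coefficient of $\tilde q(T)$ is
$$\frac{(-1)^a}{r+1}\left[\frac{r+1-a}{\binom ra}-\frac a{\binom r{a-1}}\right]=0.$$

There are $\binom ra\binom{r+1}{a+1}$ sets $A$ with $|T_0\setminus A|=a$. Hence $\sum_Ac_A=1$ and $\sum_A|c_A|<2^{r+1}$.

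By (5), outside an event of probability $C\Delta$ we have $|q(A)-q|\le\eta|q|$ for all $A$. Then (6) gives $|\tilde q-q|\le|q|/4$. The signs therefore agree, also when $q=0$. ∎

### A.3 Proof of Theorem 5

Let $\varphi$ be the standard normal density. Put $\hat T=\sqrt N(\hat\theta-\theta)/\hat\sigma$ and $\hat W=\varepsilon\hat\sigma\sqrt N/b$, and define
$$\hat G^-=\int_{-1}^0e(s)\,\hat W\varphi(\hat T+\hat Ws)\,ds,\qquad \hat G^+=\int_0^1e(s)\,\hat W\varphi(\hat T+\hat Ws)\,ds.$$
Both are set to zero if $\hat\sigma=0$. Then $U=\hat G^-/(\hat G^-+\hat G^+)$ whenever the denominator is positive. We shall prove, for $0\le u\le1$ and $y\ge0$,
$$|\mathbb P(U\le u,\tilde E)-u\,\mathbb P(\tilde E)|\le C(\Delta+\varrho),\tag{7}$$
$$\mathbb P\big(\min(\hat G^-,\hat G^+)\le y,\ \tilde E\big)\le C(y+\Delta+\varrho).\tag{8}$$
Lemma 11 gives $\mathbb P(E\triangle\tilde E)\le Cd\Delta$, so (7) implies the theorem.

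Condition on $B_1,\dots,B_r$ and rescale so that $b=1$. The case $\sigma<1/\kappa$ is absorbed in $\varrho$, so assume $\sigma\ge1/\kappa$. Put
$$f_0=f-Pf,\qquad T=\frac{1}{\sigma\sqrt N}\sum_{i\le N}f_0(D_i),\qquad W=\varepsilon\sigma\sqrt N\in[\kappa/2,\kappa^2].$$

Give every index without a partner an independent partner with law $P$. The triples $(D_i,D_i',V_i)$ are then i.i.d. with independent components. The path changes only if more than $m$ of the $V_i$ are at most one, which has probability at most $\exp(-\varepsilon n/3)$. We work with this completed path.

**Step 1: an exact pivot.** Following an idea of Besag and Clifford (1989), we place the observed sample at a random position. Let $v$ be uniform on $[-\frac12,\frac12]$ and independent of everything else. Put $\omega_i(t)=D_i(t-v)$ for $|t|\le\frac12$.

Each path $\omega_i$ is either constant, or jumps once, at some time $\tau$, from a point $x$ to a point $x'$ with $f(x')>f(x)$. We ignore its value at the jump time. Given $v$, the jumping paths have law
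$$\varepsilon\,(f(x')-f(x))_+\,P(dx)\,P(dx')\,d\tau .$$
For $\tau>v$ we have $(x,x')=(D_i,D_i')$, and for $\tau<v$ the roles are exchanged. The formula is the same in both cases and does not involve $v$.

The constant paths have law $(1-\psi_v(x))P(dx)$, where
$$\psi_v(x)=\varepsilon\int\Big[(\tfrac12-v)(f(x')-f(x))_++(\tfrac12+v)(f(x)-f(x'))_+\Big]P(dx')=\psi_0(x)+\varepsilon vf_0(x).$$
Note that $0\le\psi_v\le\varepsilon$. By Bayes' formula, the conditional density of $v$ given $\omega=(\omega_i)_{i\le N}$ is
$$\Lambda(t)\ \propto\prod_{i:\ \omega_i\text{ constant}}\big(1-\psi_t(\omega_i)\big).$$

The function $e_\omega(t)=e(t-v)$ is determined by $\omega$, and $\tilde E=\{e_\omega(v)=1\}$ almost surely. Put
$$G^-=\int_{-1/2}^ve_\omega\Lambda,\qquad G^+=\int_v^{1/2}e_\omega\Lambda,\qquad G=G^-+G^+=\mathbb P(\tilde E\mid\omega).$$
The probability integral transform yields
$$\mathbb P(\tilde E,\ G^\pm\le y\mid\omega)=\min(y,G).\tag{9}$$
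In particular, $G^-/G$ is exactly uniform given $\omega$ and $\tilde E$.

**Step 2: the density is nearly Gaussian.** Let
$$\xi_i=1\{\omega_i\text{ constant}\}\,\frac{f_0(D_i)}{1-\psi_v(D_i)}.$$
Then $\Lambda(v+s)/\Lambda(v)=\prod_i(1-s\varepsilon\xi_i)$. Given $v$, the $\xi_i$ are i.i.d. and satisfy
$$|\xi_i|\le2,\qquad \mathrm E[\xi_i\mid D_i]=f_0(D_i),\qquad \mathrm E(\xi_i-f_0(D_i))^2\le2\varepsilon .$$

Let $T_c$ be the statistic $T$ computed from $\omega(0)=D(-v)$. Given $v$, the differences $f(D_i(-v))-f(D_i)$ are i.i.d. and bounded by one. They have mean $-v\varepsilon\sigma^2$ and second moment at most $\varepsilon$.

By the inequalities of Bernstein and Hoeffding, the following hold outside an event of probability $C\exp(-c\kappa^2)\le1/n$:
$$|T|\le\kappa/16,\qquad|\hat\sigma^2-\sigma^2|\le\kappa n^{-1/2},\qquad|T_c-T+Wv|\le2\kappa^3n^{-1/4},\tag{10}$$
$$\Big|\sum_i\big(\xi_i-f_0(D_i)\big)\Big|\le\kappa^2n^{1/4},\qquad\Big|\sum_i\xi_i^2-N\sigma^2\Big|\le3\kappa^2\sqrt n .\tag{11}$$

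We expand the logarithm and use (11) together with $n\varepsilon^3\le\Delta$. Uniformly for $|v+s|\le\frac12$, this gives
$$\log\frac{\Lambda(v+s)}{\Lambda(v)}=-sWT-\tfrac12s^2W^2+O(\Delta)=\log\frac{\varphi(T+Ws)}{\varphi(T)}+O(\Delta).\tag{12}$$

Outside the event that defines $\varrho$, (10) also gives $|\hat T-T|+|\hat W-W|\le C\kappa^2n^{-1/4}$. Since $|T|+W\le2\kappa^2$, it follows that
$$\hat W\varphi(\hat T+\hat Ws)=(1+O(\Delta))\,W\varphi(T+Ws),\qquad|s|\le1.\tag{13}$$

**Step 3: removing the boundary.** Define
$$\mathcal A=\{|T_c|\le W/4\},\qquad\mathcal A'=\{|T-Wv|\le W/4\}.$$
The event $\mathcal A$ is determined by $\omega$. Since $v$ is uniform and independent of $T$, (10) gives $\mathbb P(\mathcal A\triangle\mathcal A')\le C\Delta$.

If $|T|\le W/4$, the probability of $\mathcal A'$ over $v$ is exactly $1/2$. Hence every event $\mathcal B$ that does not involve $v$ satisfies
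$$\mathbb P(\mathcal B)=2\,\mathbb P(\mathcal B\cap\mathcal A)+O(\Delta).\tag{14}$$

On $\mathcal A'$, the values $T+Ws$ with $|v+s|\le\frac12$ cover $[-W/4,W/4]$. This interval has Gaussian mass at least $1-1/n$. Normalising (12) therefore gives $\Lambda(v+s)=(1+O(\Delta))W\varphi(T+Ws)$. With (13), we obtain
$$|\hat G^\pm-G^\pm|\le C\Delta\,G^\pm+C/n\tag{15}$$
on $\mathcal A$, outside an event of probability $C(\Delta+\varrho)$.

We have $\mathbb P(\tilde E,\ G\le n^{-1/2})\le n^{-1/2}$. When $G>n^{-1/2}$, (15) implies $|U-G^-/G|\le C\Delta$. Since $\mathcal A$ is determined by $\omega$, (9) now gives
$$\mathbb P(U\le u,\ \tilde E,\ \mathcal A)=u\,\mathbb P(\tilde E,\ \mathcal A)+O(\Delta+\varrho).$$
Applying (14) to both sides proves (7). Likewise, (9), (14) and (15) prove (8). Averaging over $B_1,\dots,B_r$ completes the proof. ∎

### A.4 Proof of Corollary 6

By (7), it suffices to bound $\mathbb P(E_S\triangle\tilde E_S)$. We use the statistics $q_0,q_k$ of Section A.1 and the notation of Lemma 11. Outside an event of probability $C(|J|+1)\Delta$, the signs of $q_0$ and of $q_k$, $k\in J$, are preserved, and $|q_0(A)-q_0|\le\eta|q_0|$ for all $A$.

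If $q_0\le0$, neither $E_S$ nor $\tilde E_S$ occurs. Suppose that $q_0>0$, so that every $q_0(A)$ is positive. The sample indexed by $A$ has the law of the data. At the cost of $\binom{2r+1}{r}$ times the last probability in the corollary, we may therefore assume that $|H_k-M_{kS}\beta_S|<\eta\lambda w_k$ in all these samples, for all $k\notin J$.

For such $k$ we have $q_k>0$ and $|q_k(A)-\lambda w_kq_0|\le3\eta\lambda w_kq_0$ for every $A$. By (6), $\tilde q_k\ge\lambda w_kq_0/4>0$. Thus all signs agree. ∎

### A.5 Proof of Theorem 7

A statistic of order $r$ also has order $r$ in the pairs. The random sign ensures $\sigma\ge1/\log n$, so $\sigma\ge b/\kappa$ for large $n$. Given $g$, we have
$$Pf=\int g\,d(P_{X^{(j)}Y}-P_{X^{(j)}}P_Y).$$
This vanishes under independence. Theorem 5, applied conditionally on $g$ with $\varrho=0$, proves part 1.

For part 2, we may assume that $\rho$ is large in terms of $\alpha$. Expand $g_0$ in an orthonormal basis of the space of $k\otimes l$, with independent standard normal coefficients. By (1), the same integral with $g_0$ in place of $g$ has law $\mathcal N(0,\mathrm{HSIC})$. Each value of $g_0$ has variance at most one, so clipping changes the integral by at most $1/n$ in $L^1$. Consequently,
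$$\mathbb P\big(\sqrt n\,|Pf|\le2\rho^{2/3}\big)\le3\rho^{-1/3}+n^{-1/2}.$$

Moreover $\mathrm E\hat\sigma^2\le\mathrm Ef^2\le5$, so $\mathbb P(\hat\sigma>\rho^{1/6})\le5\rho^{-1/3}$. The core contains $N\ge n/4$ pairs. Hence
$$z:=\sqrt N\,|Pf|/\hat\sigma\ge\sqrt\rho$$
outside an event of probability $8\rho^{-1/3}+n^{-1/2}$.

Define $\hat T$ and $\hat G^\pm$ with the true value $\theta=Pf$, and put $y=\rho^{-1/3}$. By (8) and Lemma 11, we have $\min(\hat G^-,\hat G^+)>y$ on $E$, outside an event of probability $C(y+d\Delta)$.

Suppose that $Pf>0$; the other case is symmetric. Let $\mathcal W=\sqrt N(\mathcal V-Pf)/\hat\sigma$. Since $\varphi\le1/2$, the pivot at $\theta=0$ satisfies
$$1-U=\frac{\int_{\mathcal W\cap(\hat T,\infty)}\varphi(t)\exp(-zt)\,dt}{\int_{\mathcal W}\varphi(t)\exp(-zt)\,dt}\le\frac{\exp(-z\hat T)}{\exp(-z(\hat T-y))\,(\hat G^--y/2)}\le2\rho^{1/3}\exp(-\rho^{1/6}).$$
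For large $\rho$ this is at most $\alpha/2$, which proves part 2.

For optimality, let $X^{(j)}$ and $Y$ each be uniform on two points with distinct kernel sections. Let the corresponding signs have correlation $t$, and let all other features be constant. Then $\mathrm{HSIC}=ct^2$ for some $c>0$. The $\chi^2$-divergence of the sample from the case $t=0$ is $(1+t^2)^n-1$. It tends to zero when $ct^2=h_n=o(1/n)$. ∎

### A.6 Proof of Corollary 8

For any pair of variables, the empirical cross-covariance satisfies
$$\hat{\mathcal C}-\mathcal C=\frac1n\sum_i\big(\tilde k_{X_i}\otimes\tilde l_{Y_i}-\mathcal C\big)+O_P(1/n).$$
Both complete estimators equal $\|\hat{\mathcal C}\|^2+O(1/n)$. They are thus asymptotically linear, with remainder $O_P(1/n)$ and bounded influence function $2\langle\mathcal C,\tilde k_X\otimes\tilde l_Y-\mathcal C\rangle$. Block estimators are exact averages over blocks. In either case,
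$$\hat\theta-\theta=\frac1n\sum_i\iota(D_i)+O_P(1/n)$$
for a bounded centred function $\iota$ of positive variance.

Since $m\ge\sqrt n$, the plug-in estimate satisfies $\sup|f-\iota|=O_P(n^{-1/4})$. Hence $\sigma^2\to\operatorname{Var}\iota$ in probability, and the kernel bounds provide $b=O_P(1)$.

The core is independent of $f$, so $\bar f-Pf$ differs from the core average of $\iota$ by $O_P(n^{-3/4})$. That average differs from the full average by $O_P(\sqrt m/n)=O_P(\kappa n^{-3/4})$. Therefore $\varrho\to0$, and Theorem 5 applies. ∎

### A.7 Proof of Theorem 9

We use kernels bounded by 6. Dividing them by 6 and $\lambda$ by 36 preserves $\hat S$ and only rescales $\rho$.

**The laws.** Put $k_0=n-3$. The parameters are $\vartheta\in\{0,\rho/\sqrt n\}$, a threshold $k\in\{0,\dots,k_0\}$ and a matrix $A\in[-1,1]^{k_0\times k_0}$. One observation is generated from the following independent ingredients:

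- a pair of signs $(\xi,z)$ with uniform marginals and $\mathrm E\,\xi z=-\vartheta$;
- a label $u$, uniform on $\{1,\dots,n^3\}$;
- two variables $t,t'$, uniform on $[0,1]$.

For constants $\delta,\eta\in(0,1)$ chosen below, put
$$x_a=\frac{1\{\xi=z\}}{n^2}\sum_{0\le i<k}A_{a,i+1}(\delta t)^i\quad(1\le a\le k_0),\qquad x_0=-\sum_{a\ge1}x_a,$$
$$v_a=x_a+\eta\,t'\,1\{\xi=z\}\in[-2,2]\quad(0\le a\le k_0).$$

The response is $Y=(z,u)$, with kernel $zz'+3\cdot1\{u=u'\}$. The first feature is $\xi$, with kernel $\xi\xi'$ and weight $w_1$. The second feature is $Y$ itself, with the response kernel and weight 2. The other $n-2$ features are $(\xi,z,u,v_a)$, with weight 1 and kernel
$$zz'+\big[1\{(u,\xi)=(u',\xi')\}-\tau\xi\xi'\big]+\sqrt{(2+v)(2+v')}\;1\{u=u'\}.$$
This kernel is positive semidefinite for $0<\tau\le1/(2n^3)$.

If $\vartheta=0$, the first feature is independent of $Y$. In general, $\mathrm{HSIC}(X^{(1)},Y)\ge\vartheta^2$.

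Draw $A$ uniformly, once for the whole sample, and let $Q_{\vartheta,k}$ be the resulting law of the sample. Let $\nu$ be the number of observations with $\xi=z$. From now on $x_a$, $v_a$ and $t'$ denote the vectors in $\mathbb R^\nu$ of values at these observations, padded with zeros where needed.

**Step 1: the threshold is hidden when $\nu\le k$.** Condition on everything except $A$. The $\nu\times\nu$ Vandermonde matrix of the values of $t$ is almost surely invertible. Hence $x_a$, for $a\ge1$, is the image of
$$(A_{a,1},\dots,A_{a,\nu})+O(\delta)$$
under an invertible linear map that does not depend on $k$. The $O(\delta)$ term involves only entries of $A$ in later columns.

The uniform law on a cube is continuous in total variation under shifts. By dominated convergence, we can choose $\delta$ so small that, for all $k$ and $\eta$,
$$Q_{0,k}\text{ and }Q_{0,k_0}\text{ differ by at most }1/n\text{ on subsets of }\{\nu\le k\}.\tag{16}$$

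**Step 2: a convex hull detects the threshold.** If $1\le\nu\le k$, the vectors $x_a$ almost surely span $\mathbb R^\nu$. They sum to zero, so the origin is interior to their convex hull. It therefore lies in the convex hull of the $v_a$ when $\eta$ is small.

If $\nu>k$, the $x_a$ span a proper subspace, which almost surely does not contain $t'$. The convex hull of the $v_a$ then has positive distance from the origin.

We can thus choose first $\eta$ and then $d_0>0$ so that the following holds with probability $1-O(1/n)$ under every $Q_{\vartheta,k}$:

- the labels are distinct, and each value of $(\xi,z)$ occurs at least twice;
- if $\nu\le k$, the origin lies in the convex hull of the $v_a$;
- if $\nu>k$, its distance from that hull is at least $d_0$.

**Step 3: on this event, $1\in\hat S$ if and only if $\nu\le k$.** Let $L$ and $K$ be the Gram matrices of $Y$ and $\xi$. The auxiliary feature $a$ has Gram matrix $L-\tau K+\operatorname{diag}(v_a)$. Write $\beta_a'$ for its coefficient and put $\bar\beta=\sum_a\beta_a'$. Let $\|\cdot\|$ be the Frobenius norm divided by $n-1$. Up to an additive constant, the objective (2) is
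$$\tfrac12\|R\|^2+\lambda(w_1\beta_1+2\beta_2+\bar\beta),$$
where
$$R=\Gamma\Big[(1-\beta_2-\bar\beta)L+(\tau\bar\beta-\beta_1)K-\operatorname{diag}\Big(\sum_a\beta_a'v_a\Big)\Big]\Gamma .$$

The map $(a_1,a_2,v)\mapsto\Gamma(a_1L+a_2K+\operatorname{diag}v)\Gamma$ is injective. Indeed, if the image is zero, the matrix in parentheses has entries of the form $c_i+c_j$. Comparing off-diagonal entries for two observations from each of two cells $(\xi,z)$ and $(\xi',z')$ gives
$$a_1(z-z')^2+a_2(\xi-\xi')^2=0.$$
Hence $a_1=a_2=0$, and then all $c_i$ and $v$ vanish. There are finitely many sign configurations, so for some $c=c(n)>0$,
$$\|R\|\ge c\Big(|1-\beta_2-\bar\beta|+|\tau\bar\beta-\beta_1|+\Big|\sum_a\beta_a'v_a\Big|\Big).\tag{17}$$

Choose $w_1>4(2+1/d_0)/c$, and then $\tau=\min\{1/(2n^3),\,1/(2w_1)\}$.

Suppose that $\nu>k$. The choice $\beta_2=1$, with all other coefficients zero, has objective $2\lambda$. By (17), every minimiser satisfies
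$$\tfrac12\|R\|^2\le\lambda\big(2(1-\beta_2-\bar\beta)+\bar\beta\big)\le\lambda\,(2+1/d_0)\,\|R\|/c .$$
Thus $\langle\Gamma K\Gamma,R\rangle\le2\|R\|<\lambda w_1$. The Karush-Kuhn-Tucker conditions force $\beta_1=0$.

Suppose that $\nu\le k$. Take convex weights $\beta'$ with $\sum_a\beta_a'v_a=0$, together with $\beta_1=\tau$ and $\beta_2=0$. This gives $R=0$ and an objective of at most $3\lambda/2$. Every minimiser therefore has $\|R\|^2\le3\lambda$ and $2\beta_2+\bar\beta\le3/2$. With $y=\sqrt{3\lambda}/c$, (17) yields
$$\bar\beta\ge\tfrac12-2y,\qquad\beta_1\ge\tau\big(\tfrac12-2y\big)-y .$$
We choose $\lambda$ so small that the last bound is positive.

**Step 4: selection imitates the alternative.** Write $Q=Q_{0,k_0}$ and $Q'=Q_{\vartheta,k_0}$ with $\vartheta=\rho/\sqrt n$. The likelihood ratio of $Q'$ with respect to $Q$ is
$$\mathcal L(\nu)=(1-\vartheta)^\nu(1+\vartheta)^{n-\nu}.$$
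It is decreasing in $\nu$, and $\mathrm E_Q\mathcal L^2\le\exp(\rho^2)$.

Integrate the level condition over $A$, and use Step 3 and (16). Uniformly in $k$, we obtain
$$Q(\Psi_n=1,\ \nu\le k)\le\alpha\,Q(\nu\le k)+o(1).$$

Fix $h>0$ and average over a random threshold with $\mathbb P(k\ge i)=\min(\mathcal L(i),h)/h$ for $1\le i\le k_0$. Since $Q(1\le\nu\le k_0)\to1$, this gives $\mathrm E_Q[\Psi_n\min(\mathcal L,h)]\le\alpha+o(1)$. Hence
$$Q'(\Psi_n=1)=\mathrm E_Q[\Psi_n\mathcal L]\le\alpha+\exp(\rho^2)/h+o(1).$$

As $h$ is arbitrary and $Q'(1\notin\hat S)=O(1/n)$, we conclude that
$$Q'(\Psi_n=1)+\sqrt n\,Q'(1\notin\hat S)\le\alpha+o(1).$$
The left side is an average over $A$, so the same inequality holds for some fixed $A$. The corresponding law is the required $P_n$. ∎
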